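\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The sharp order of Dadush's symmetrization parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every full-rank lattice in $\R^n$, the covering radius of a convex body $K$ is at most $C\sqrt{\log(2n)}$ times that of $K-K$, where $C$ is an absolute constant.
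This confirms a conjecture of Lian, Wang and Xue and shows that Dadush's symmetrization parameter has order exactly $\sqrt{\log n}$.
The proof combines stochastic localization, a fixed-point argument and the log-concave lattice lift of Letwin, Reis and Rothvoss.
We also construct simplices that raise the constant in the asymptotic lower bound from $3.010\ldots$ to $3.444\ldots$.
\end{abstract}
\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$ and a full-rank lattice $\Lambda\subset\R^n$, write
$$\mu(K,\Lambda)=\min\{t>0:\Lambda+tK=\R^n\}$$
for the covering radius. Questions about $K$ are often reduced to the centrally symmetric case by passing to the difference body $K-K$. For covering radii, the cost of this reduction is Dadush's symmetrization parameter \cite{Dad19},
$$\Csym(n)=\sup_{K,\Lambda}\frac{\mu(K,\Lambda)}{\mu(K-K,\Lambda)},$$
in which $K$ and $\Lambda$ range over the convex bodies and full-rank lattices of $\R^n$. Logarithms are natural unless a base is shown.

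Polylogarithmic upper bounds first came from comparing the covering radius with the volumetric lower bounds of Kannan and Lov\'asz \cite{KL88}. In this way the work of Reis and Rothvoss \cite{RR23} gives $\Csym(n)=O(\log^3(2n))$, and that of Letwin, Reis and Rothvoss \cite[Corollary~1.3]{LRR26} gives $O(\log^{3/2}(2n))$. Lian, Wang and Xue \cite{LWX26} then showed that the parameter is unbounded. Using recursively defined simplices and the Ruzsa triangle inequality, respectively, they proved
\begin{equation}
\label{eq:known}
\liminf_{n\to\infty}\frac{\Csym(n)}{\sqrt{\log n}}\geq\sqrt{\frac{2\pi}{\log2}}=3.010\ldots,
\qquad
\Csym(n)\leq2\lfloor\log_2n\rfloor+10.
\end{equation}
They conjectured that the lower bound has the right order \cite[Conjecture~4.1]{LWX26}, and pointed out that this was open even for simplices.

We prove their conjecture for all convex bodies.

\begin{theorem}
\label{thm:main}
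There is an absolute constant $C$ such that, for all $n\geq1$, all convex bodies $K\subset\R^n$ and all full-rank lattices $\Lambda\subset\R^n$,
$$\mu(K,\Lambda)\leq C\sqrt{\log(2n)}\,\mu(K-K,\Lambda).$$
Consequently, $\Csym(n)=\Theta(\sqrt{\log n})$ as $n\to\infty$.
\end{theorem}

Thus the simplices of \cite{LWX26} are extremal up to a constant factor. Our second result shows that they do not give the best constant.

\begin{proposition}
\label{prop:lower}
We have
$$\liminf_{n\to\infty}\frac{\Csym(n)}{\sqrt{\log n}}\geq\frac{1+\sqrt5}{2}\sqrt{\frac{\pi}{\log2}}=3.444\ldots.$$
In the dimensions $n=4^h-1$, this bound is obtained from simplices.
\end{proposition}

The upper bound in \eqref{eq:known} spends one copy of $K$ on each of about $\log_2n$ scales. We instead treat all scales with a single martingale in $K$, obtained from Eldan's stochastic localization \cite{Eld13}. It runs through about $\log_2n$ phases, each of which rounds a point to the lattice along a subspace. The subspace needed in one phase depends on what was done in the earlier ones, so we choose all of them at once by Brouwer's theorem. The resulting martingale moves fast enough only on average. Conditioning on a noisy copy of its driving Brownian motion makes it move fast enough with high probability, and this is the only step that costs a factor $\sqrt{\log(2n)}$. The rounding rests on a theorem from the preprint \cite{LRR26}, stated below as Theorem~\ref{thm:lift}. The other results we quote are classical.

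Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main}. The new simplices are constructed in Section~\ref{sec:simplices}. In Section~\ref{sec:discussion} we deduce Proposition~\ref{prop:lower} and ask about the optimal constant.

\section{The upper bound}
\label{sec:upper}

We write $B$ for the Euclidean unit ball and $\preceq$ for the positive semidefinite order. For $A\succ0$, let $G_A$ be a centred Gaussian vector with covariance $A$, independent of everything else. For symmetric $Q$, put
$$Q/A=A^{-1/2}QA^{-1/2}.$$
A continuous martingale $S$ has \emph{rate} $Q_t$ if its matrix-valued quadratic variation is $\int_0^tQ_s\,ds$. For the standard facts of stochastic calculus used below, see \cite{RY99}.

\subsection{Rounding along a lattice subspace}

\begin{theorem}[{Letwin, Reis and Rothvoss \cite[Theorem~1.1]{LRR26}}]
\label{thm:lift}
Let $\Lambda_0$ be a full-rank lattice in a Euclidean space $E$, and suppose that every sublattice of the dual lattice $\Lambda_0^*$ has determinant at least $1$. Then there is a symmetric random vector $U$ in $E$ that is uniformly distributed modulo $\Lambda_0$ and has a smooth positive density $f$ with $\nabla^2(-\log f)\succeq(2\pi/e)I$.
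\end{theorem}

By Harg\'e's inequality (\cite{Har04}; see also \cite[Proposition~3]{EL14}), a centred vector with such a density satisfies
\begin{equation}
\label{eq:harge}
\E\Psi(U)\leq\E\Psi\bigl(\sqrt{e/(2\pi)}\,G\bigr)
\end{equation}
for every convex $\Psi:E\to\R$, where $G$ is a standard Gaussian vector in $E$.

Fix a full-rank lattice $\Lambda\subset\R^n$. A sublattice $\Gamma\subseteq\Lambda^*$ is \emph{primitive} if it is the intersection of $\Lambda^*$ with a linear subspace. If $\xi_1,\ldots,\xi_l$ is a basis of $\Gamma$ and $A\succ0$, put
$$\delta_A(\Gamma)=\log\det\bigl(\langle A\xi_a,\xi_b\rangle\bigr)_{a,b=1}^l,
\qquad\delta_A(\{0\})=0.$$
This is an increasing concave function of $A$, and $\delta_{sA}(\Gamma)=\delta_A(\Gamma)+l\log s$. We need two facts underlying the canonical filtration of a lattice \cite{Stu76,Gra84}. Only finitely many primitive $\Gamma$ satisfy $\delta_A(\Gamma)\leq0$. Moreover, for primitive $\Gamma,\Gamma'$,
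\begin{equation}
\label{eq:submodular}
\delta_A(\Gamma\cap\Gamma')+\delta_A(\Gamma\vee\Gamma')\leq\delta_A(\Gamma)+\delta_A(\Gamma'),
\end{equation}
where $\Gamma\vee\Gamma'$ is the smallest primitive sublattice containing both.

For $k\geq1/2$, define
$$
\begin{aligned}
\mathcal N(k)&=\{N:0\preceq N\preceq4nI,\ \tr(I+N)^{-1}\leq k\},\\
\mathcal A(k)&=\{A\succ0:\delta_A(\Gamma)\geq-22k-5\rk\Gamma\text{ for all primitive }\Gamma\subseteq\Lambda^*\}.
\end{aligned}
$$
The set $\mathcal N(k)$ is compact and convex and contains $4nI$. The image of each of its elements has codimension at most $k$, and we use it as a convex substitute for the family of such subspaces. Put $\kappa=e^{48}$.

\begin{lemma}
\label{lem:rounding}
For $k\geq1$ there is a continuous map $\Theta_k:\mathcal A(k)\to\mathcal N(k/2)$ with the following property. If $A\in\mathcal A(k)$, $y\in\R^n$ and $\Phi:\R^n\to[0,\infty)$ is convex, then
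\begin{equation}
\label{eq:rounding}
\E\Phi(x+\kappa G_A)\geq\inf_{y+\Lambda}\Phi
\qquad\text{for all }x\in y+\Lambda+\im\Theta_k(A).
\end{equation}
\end{lemma}

\begin{proof}
Call a primitive $\Gamma$ \emph{$A$-admissible} if $\delta_A(\Gamma')\geq\delta_A(\Gamma)$ for all primitive $\Gamma'\supseteq\Gamma$. Equivalently, every sublattice of $\Lambda^*/\Gamma$ has determinant at least $1$ in the quotient norm induced by $\langle A\xi,\xi\rangle^{1/2}$. This norm increases with $A$, so admissibility is preserved when $A$ increases. If $\Gamma$ is $A$-admissible, then \eqref{eq:submodular} gives $\delta_A(\Gamma'\cap\Gamma)\leq\delta_A(\Gamma')$ for every primitive $\Gamma'$. Applying this twice shows that the intersection of two $A$-admissible sublattices is $A$-admissible.

For $A_0\in\mathcal A(k)$, choose a primitive $\Gamma(A_0)$ minimizing $\delta_{e^{93}A_0}$. It is $e^{93}A_0$-admissible, and its rank $l$ satisfies
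$$0\geq\delta_{e^{93}A_0}(\Gamma(A_0))\geq88l-22k,$$
so $l\leq k/4$. Let $N(A_0)$ be $4n$ times the orthogonal projection onto $\Gamma(A_0)^\perp$. Then $\tr(I+N(A_0))^{-1}\leq k/4+1/4\leq k/2$, that is, $N(A_0)\in\mathcal N(k/2)$.

The relatively open sets $\{A\in\mathcal A(k):eA\succ A_0\}$ cover $\mathcal A(k)$. Take a locally finite partition of unity $(\psi_{A_0})$ subordinate to this cover, and put
$$\Theta_k(A)=\sum_{A_0}\psi_{A_0}(A)N(A_0).$$
This is a continuous map into the convex set $\mathcal N(k/2)$.

Fix $A$, and let $\Gamma$ be the intersection of the finitely many $\Gamma(A_0)$ with $\psi_{A_0}(A)>0$. Then $\Gamma$ is $e^{94}A$-admissible, and $E:=\im\Theta_k(A)=\Gamma^\perp$. If $E=\{0\}$, then \eqref{eq:rounding} follows from Jensen's inequality. Otherwise, change coordinates linearly so that $e^{94}A=I$. The dual of $\Lambda\cap E$ is isometric to $\Lambda^*/\Gamma$, so Theorem~\ref{thm:lift} applies to $\Lambda\cap E$ and gives a vector $U$.

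Write $x=y+\lambda+v$ with $\lambda\in\Lambda$ and $v\in E$. Both $U$ and $-v-U$ are uniform modulo $\Lambda\cap E$. We can therefore couple $U$ with a copy $U'$ so that $v+U+U'\in\Lambda$. Convexity and \eqref{eq:harge} give
$$\inf_{y+\Lambda}\Phi\leq\E\Phi(x+U+U')\leq\E\Phi(x+2U)\leq\E\Phi\bigl(x+\sqrt{2e/\pi}\,G\bigr),$$
with $G$ standard Gaussian in $E$; compare \cite[Theorem~1.2]{LRR26}. The vector $\kappa G_A$ has covariance $e^2I$, so it is distributed as $\sqrt{2e/\pi}\,G$ plus an independent centred vector. Jensen's inequality now gives \eqref{eq:rounding}.
\end{proof}

\subsection{Quantiles of a random matrix}

For the rest of this section, put
$$\varepsilon=(2n)^{-14},\qquad g(s)=\frac s{1+s},\qquad\theta_i=2^{-i}\quad(i\geq2),$$
and $\log_+s=\max\{\log s,0\}$. The matrix $A_i$ in the next lemma plays the role of an upper $\theta_i$-quantile of $Q$. Its defining equation is of the kind used for Maronna's estimators of scatter \cite{Mar76}.

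\begin{lemma}
\label{lem:quantiles}
Let $N\in\mathcal N(k)$, and let $Q$ be a random symmetric matrix with $N+\varepsilon I\preceq Q\preceq N+I$.
\begin{enumerate}
\item For each $i\geq2$ there is a unique deterministic $A_i\succ0$ with
\begin{equation}
\label{eq:quantile}
\E\,g(Q/A_i)=\theta_iI.
\end{equation}
\item The matrix $A=\sum_{i\geq2}(4\theta_i)^6A_i$ satisfies $\varepsilon I\preceq A\preceq5(N+I)$ and
\begin{equation}
\label{eq:log-tail}
\E\tr\log_+(Q/A)\leq9k.
\end{equation}
\item The matrices $A_i$ and $A$ are continuous functions of the law of $Q$ under weak convergence, also when $N$ varies in $\mathcal N(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta_i$ and $b=(1-\theta)/\theta$, so that $g(1/b)=\theta$. Equation \eqref{eq:quantile} says that $A_i$ is a fixed point of
$$\mathcal T(Y)=\theta^{-1}\E(Y^{-1}+Q^{-1})^{-1}.$$
This expression is increasing in $Y$ and in $Q$, and for constant $Q$ it fixes $bQ$. Hence $\mathcal T$ maps the compact convex set
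\begin{equation}
\label{eq:interval}
\{Y:b(N+\varepsilon I)\preceq Y\preceq b(N+I)\}
\end{equation}
into itself and has a fixed point there. Let $Y,Y'\succ0$ be any two fixed points, and let $s$ be least with $Y'\preceq sY$. If $s>1$, then
$$Y'\preceq\mathcal T(sY)=s\theta^{-1}\E(Y^{-1}+sQ^{-1})^{-1}\prec s\mathcal T(Y)=sY,$$
contrary to minimality. Thus $Y'\preceq Y$, and by symmetry $Y'=Y$. This proves (1).

The bounds on $A$ follow from \eqref{eq:interval} and $\sum_{i\geq2}(4\theta_i)^6/\theta_i<5$. Along a weakly convergent sequence of laws, the matrices $A_i$ stay in a compact set of positive definite matrices, and every limit point solves the limiting equation. Uniqueness and the uniform convergence of the series for $A$ give (3).

It remains to prove \eqref{eq:log-tail}. Let $\lambda_r$ and $\nu_r\in[0,1)$, for $1\leq r\leq n$, be the eigenvalues of $Q/A_i$ and $g(N)$ in decreasing order. Then $\sum_r\nu_r=n-\tr(I+N)^{-1}\geq n-k$. Since
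$$\frac{\langle Qx,x\rangle}{\langle A_ix,x\rangle}\geq\frac{\langle Nx,x\rangle}{b\langle(N+I)x,x\rangle}\qquad(x\neq0),$$
the min--max principle gives $\lambda_r\geq\nu_r/b$. By concavity of $g$, the numbers $g(\lambda_r)-\theta\nu_r$ are therefore nonnegative. Their sum has expectation at most $\theta k$ by \eqref{eq:quantile}, and those with $\lambda_r\geq1$ are at least $1/2-1/4$. Hence
$$\E\,\#\{r:\lambda_r\geq1\}\leq4\theta_ik.$$
As $A\succeq64^{2-i}A_i$, the expected number of eigenvalues of $Q/A$ that are at least $64^{i-2}$ is also at most $4\theta_ik$. Finally, $\log_+s\leq(\log64)\,\#\{i\geq2:s\geq64^{i-2}\}$, so the left side of \eqref{eq:log-tail} is at most $2k\log64<9k$.
\end{proof}

\subsection{A martingale in the body}

By John's theorem, after an affine change of coordinates and a dilation of the lattice we may assume that
\begin{equation}
\label{eq:normalization}
\tfrac1{2n}B\subseteq K\subseteq\tfrac12B,\qquad\mu(K-K,\Lambda)=1.
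\end{equation}
Put $J=\lfloor\log_2n\rfloor+1$, and let
$$k_j=2^{-j}n,\qquad t_j=J-j\qquad(0\leq j\leq J).$$
Then $k_j\geq1$ for $j<J$, and $1/2\leq k_J<1$. For $0\leq j<J$, \emph{phase $j$} is the time interval $[t_{j+1},t_j)$. Thus phase $J-1$ comes first and phase $0$ comes last. We write $\Delta_jY=Y_{t_j}-Y_{t_{j+1}}$ for the increment of a process over phase $j$.

\begin{proposition}
\label{prop:martingale}
Assume \eqref{eq:normalization}. There are deterministic matrices $N_j\in\mathcal N(k_j)$, $0\leq j\leq J$, with $N_0=0$, an adapted process $(X_t)_{0\leq t\leq J}$ with values in $K$, and a continuous martingale $S$ with $S_0=0$ and rate $Q_t$, such that the following hold for $0\leq j<J$.
\begin{enumerate}
\item In phase $j$ we have $N_j+\varepsilon I\preceq Q_t\preceq N_j+I$, and the law of $Q_t$ is continuous in $t$.
\item $\E\dist(\Delta_jS-\Delta_jX,\im N_j)\leq\sqrt{n\varepsilon}$.
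\item Let $A_{i,t}$ and $A_t$ be the matrices that Lemma~\ref{lem:quantiles} associates with $Q_t$, and put $\bar A_j=\int_{t_{j+1}}^{t_j}A_t\,dt$. Then $\bar A_j\in\mathcal A(k_j)$ and $N_{j+1}=\Theta_{k_j}(\bar A_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N_0=0$. We carry out the construction for an arbitrary
$$\mathbf N=(N_1,\ldots,N_J)\in\mathcal N(k_1)\times\cdots\times\mathcal N(k_J),$$
and choose $\mathbf N$ at the end.

\smallskip
\emph{The process.}
Let $Z$ be uniform on a fundamental parallelepiped of $\frac1m\Lambda$, where the integer $m$ is so large that $\Cov Z\preceq\varepsilon I$. Let $\Omega=\frac1m\Lambda/\Lambda$. Since $K-K+\Lambda=\R^n$, for each coset $\omega\in\Omega$ we can choose
$$z_\omega=(z^1_\omega,z^2_\omega)\in K\times K\qquad\text{with}\qquad z^1_\omega-z^2_\omega\in\omega.$$
For a probability vector $p$ on $\Omega$, let $a(p)\in K\times K$ and $V(p)$ be the mean and covariance of $z_\omega$ under $p$. Let $V^1(p)$ and $V^2(p)$ be the diagonal $n\times n$ blocks of $V(p)$. By \eqref{eq:normalization}, $V(p)\preceq\frac12I$.

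In phase $j$, let $M_t$ be the block diagonal $2n\times2n$ matrix with both blocks equal to $N_j+\varepsilon I$. Let $W$ be a standard Brownian motion in $\R^{2n}$. Starting from the uniform vector $p_0$, consider the following regularized form of Eldan's process \cite{Eld13}:
\begin{equation}
\label{eq:localization}
dp_t(\omega)=p_t(\omega)\bigl\langle z_\omega-a_t,(V_t+M_t)^{-1/2}dW_t\bigr\rangle,
\qquad a_t=a(p_t),\quad V_t=V(p_t).
\end{equation}
If $a$ and $V$ are extended to the positive orthant by normalizing $p$, the coefficients are smooth in $p$. A local solution preserves $\sum_\omega p_t(\omega)=1$, and each $\log p_t(\omega)$ has bounded drift and diffusion coefficients. Hence there is a unique solution on $[0,J]$, and it consists of positive probability vectors. On probability vectors the coefficients are bounded and Lipschitz in $(p,\mathbf N)$. By Gronwall's inequality, $(t,\mathbf N)\mapsto p_t$ is continuous in $L^2$.

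Equation \eqref{eq:localization} gives $da_t=V_t(V_t+M_t)^{-1/2}dW_t$. Put
$$\widetilde S_t=\int_0^t(V_s+M_s)^{1/2}dW_s.$$
Let $\iota$ be uniform on $\{1,2\}$, independent of $W$ and known at time $0$. Define $X_t\in K$ and $S_t$ to be the $\iota$-th components of $a_t$ and $\widetilde S_t$ in $\R^n\times\R^n$. In phase $j$, the rate of $S$ is $Q_t=Q^\iota_t$, where
$$Q^c_t=V^c(p_t)+N_j+\varepsilon I\qquad(c=1,2).$$
This proves (1). Next,
$$\Delta_jS-\Delta_jX=(N_j+\varepsilon I)Y^\iota,
\qquad(Y^1,Y^2)=\int_{t_{j+1}}^{t_j}(V_t+M_t)^{-1/2}dW_t.$$
Since $(V_t+M_t)^{-1}\preceq\varepsilon^{-1}I$, we have $\E|\varepsilon Y^\iota|^2\leq n\varepsilon$. This proves (2).

\smallskip
\emph{The entropy spent.}
Put $\Ent(p)=\sum_\omega p(\omega)\log(m^np(\omega))$, so that $\Ent(p_0)=0$. By It\^o's formula, $\Ent(p_t)$ has a bounded diffusion coefficient and drift $\frac12\tr(V_t(V_t+M_t)^{-1})$. In phase $j$, the bound $V_t\preceq I$ gives
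$$\tr\bigl(V_t(V_t+M_t)^{-1}\bigr)=2n-\tr\bigl(M_t(V_t+M_t)^{-1}\bigr)\leq\tr(I+M_t)^{-1}\leq2k_j.$$
Therefore, for $t$ in phase $j$,
\begin{equation}
\label{eq:entropy}
\E\Ent(p_t)\leq k_j+k_{j+1}+\cdots+k_{J-1}\leq2k_j.
\end{equation}

\smallskip
\emph{From entropy to determinants.}
Let $\Gamma\subseteq\Lambda^*$ be primitive, with basis $\xi_1,\ldots,\xi_l$, $l\geq1$. Fix $p$, draw $\omega$ from $p$ independently of $Z$, and put
$$U=z^1_\omega-z^2_\omega+Z,\qquad U_\Gamma=(\langle\xi_a,U\rangle)_{a=1}^l.$$
The law of $U$ modulo $\Lambda$ has relative entropy $\Ent(p)$ with respect to the Haar probability measure. The map $x\mapsto(\langle\xi_a,x\rangle)_a$ induces a surjective homomorphism $\R^n/\Lambda\to\R^l/\Z^l$. By the data processing inequality, $U_\Gamma$ modulo $\Z^l$ has differential entropy at least $-\Ent(p)$. The same holds for $U_\Gamma$ itself, because its density is at most the periodization of that density. Gaussian vectors maximize entropy for a given covariance, so
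\begin{equation}
\label{eq:max-entropy}
-2\Ent(p)\leq l\log(2\pi e)+\delta_{\Cov U}(\Gamma).
\end{equation}

Now take $p=p_t$, with $t$ in phase $j$, and let $F^c$ be the positive part of the matrix $Q^c_t/A_t-I$. Then
$$\Cov U\preceq2V^1(p_t)+2V^2(p_t)+\varepsilon I\preceq2(Q^1_t+Q^2_t)\preceq4A_t^{1/2}(I+F^1+F^2)A_t^{1/2}.$$
All eigenvalues of $I+F^1+F^2$ are at least $1$. Hence the determinant of its compression to any subspace is at most
$$\det(I+F^1+F^2)\leq\det(I+F^1)\det(I+F^2).$$
Since $\log\det(I+F^c)=\tr\log_+(Q^c_t/A_t)$, inequality \eqref{eq:max-entropy} yields
$$-2\Ent(p_t)\leq l\log(8\pi e)+\delta_{A_t}(\Gamma)+\sum_{c=1}^2\tr\log_+(Q^c_t/A_t).$$
The last sum has expectation $2\E\tr\log_+(Q_t/A_t)\leq18k_j$ by \eqref{eq:log-tail}. Using \eqref{eq:entropy} and $\log(8\pi e)<5$, we obtain $\delta_{A_t}(\Gamma)\geq-22k_j-5l$. Concavity of $\delta_A(\Gamma)$ in $A$ now gives $\bar A_j\in\mathcal A(k_j)$.

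\smallskip
\emph{The fixed point.}
By Lemma~\ref{lem:quantiles}, within each phase $A_t$ is bounded and continuous in $(t,\mathbf N)$. Hence
$$\mathbf N\longmapsto\bigl(\Theta_{k_0}(\bar A_0),\ldots,\Theta_{k_{J-1}}(\bar A_{J-1})\bigr)$$
maps the compact convex set $\mathcal N(k_1)\times\cdots\times\mathcal N(k_J)$ continuously into itself. Brouwer's theorem provides a fixed point, for which (3) holds.
\end{proof}

\subsection{Smoothing the martingale}

The rate $Q_t$ may be far smaller than $A_t$ in some random directions. We remove these directions by averaging. The following lemma is proved by the trace exponential method for matrix martingales; see \cite{Tro11}.

\begin{lemma}
\label{lem:noise}
Let $\beta,\beta'$ be standard Brownian motions in $\R^n$ on $[0,J]$, and let $F$ be a random $n\times n$ matrix with $0\preceq F\preceq I$. Suppose that $\beta'$ is independent of $(F,\beta)$. Let $0<\rho\leq1/\sqrt2$ and $\zeta=\rho\beta+\sqrt{1-\rho^2}\,\beta'$. Then, for $r>0$,
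$$\mathbb P\bigl(\E[F\mid\zeta]\not\succeq\E F-rI\bigr)\leq n\exp\bigl(-r^2/(4\rho^2)\bigr).$$
\end{lemma}

\begin{proof}
The event is defined by a strict inequality for the least eigenvalue. By martingale convergence and Fatou's lemma, it is therefore enough to condition on the increments of $\zeta$ along a dyadic partition of $[0,J]$. The corresponding normalized increments of $\beta$ and $\beta'$ form independent standard Gaussian vectors $G,G'$ in some $\R^d$. Write $\E[F\mid G]=f(G)$, where $0\preceq f\preceq I$, and put
$$u(s,x)=\E f(x+\sqrt{1-s}\,G).$$
Let $b$ be a standard Brownian motion in $\R^d$. The pair $(G,\rho G+\sqrt{1-\rho^2}\,G')$ has the law of $(b_1,b_{\rho^2}/\rho)$. Thus the conditional expectation in question has the law of $Y_{\rho^2}$, where $Y_s=u(s,b_s)$ is a martingale with $Y_0=\E F$.

We have $\partial_au(s,x)=(1-s)^{-1/2}\E[G_af(x+\sqrt{1-s}\,G)]$. For $s\leq1/2$ and $v\in\R^n$, Bessel's inequality gives $\sum_a|(\partial_au)v|^2\leq2|v|^2$. In other words, $\sum_a(\partial_au)^2\preceq2I$.

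For symmetric matrices $P$ and $D$, computing in an eigenbasis of $P$ with eigenvalues $\lambda_a$ gives
$$\frac{d^2}{ds^2}\Big|_{s=0}\tr e^{P+sD}=\sum_{a,c}\frac{e^{\lambda_a}-e^{\lambda_c}}{\lambda_a-\lambda_c}D_{ac}^2\leq\sum_{a,c}\frac{e^{\lambda_a}+e^{\lambda_c}}2D_{ac}^2=\tr(e^PD^2).$$
Here the quotient means $e^{\lambda_a}$ when $\lambda_a=\lambda_c$. For $\alpha>0$, It\^o's formula now shows that $\psi(s)=\E\tr e^{\alpha(Y_0-Y_s)}$ satisfies $\psi'\leq\alpha^2\psi$ on $[0,1/2]$. Hence $\psi(\rho^2)\leq ne^{\alpha^2\rho^2}$. By Markov's inequality, the probability to be estimated is at most $ne^{\alpha^2\rho^2-\alpha r}$. Take $\alpha=r/(2\rho^2)$.
\end{proof}

Put
$$L=16\sqrt{\log(2n)},\qquad\sigma=\frac1{64L}.$$

\begin{proposition}
\label{prop:smooth}
Let $N_j$ and $A_t$ be as in Proposition~\ref{prop:martingale}. On some filtered probability space there are an adapted process $\widehat X$ with values in $K$, a continuous square-integrable martingale $\widehat S$ with rate $\widehat Q_t$, and a progressively measurable matrix process $R_t\succeq0$, such that
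\begin{gather}
\E\dist(\Delta_j\widehat S-\Delta_j\widehat X,\im N_j)\leq\sqrt{n\varepsilon}\qquad(0\leq j<J),\label{eq:smooth-increment}\\
\widehat Q_t+R_t\succeq\sigma^2A_t,\qquad\E\tr R_t\leq n\varepsilon\qquad(0\leq t<J).\label{eq:smooth-rate}
\end{gather}
\end{proposition}

\begin{proof}
Fix $i\geq2$, and put $\rho=\theta_i/L$ and $P_t=Q_t/A_{i,t}$. By L\'evy's characterization, $\beta_t=\int_0^tP_s^{-1/2}A_{i,s}^{-1/2}dS_s$ is a standard Brownian motion, and
$$dS_t=A_{i,t}^{1/2}P_t^{1/2}d\beta_t.$$
Adjoin an independent standard Brownian motion $\beta'$, and let $\zeta=\rho\beta+\sqrt{1-\rho^2}\,\beta'$. Define
$$X^{(i)}_t=\E[X_t\mid\zeta],\qquad S^{(i)}_t=\E[S_t\mid\zeta],\qquad H_t=\E[P_t^{1/2}\mid\zeta].$$
Since $\zeta$ is a Brownian motion in the enlarged filtration, its increments after time $t$ do not affect these conditional expectations. The three processes are thus adapted to the filtration of $\zeta$, and we take progressively measurable versions. By convexity, $X^{(i)}_t\in K$. By Jensen's inequality, the pair $(X^{(i)},S^{(i)})$ satisfies Proposition~\ref{prop:martingale}(2).

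If $v$ is a square-integrable process that is predictable for the filtration of $\zeta$, the It\^o isometry gives
$$\E\Bigl[S_t\int_0^J\langle v_s,d\zeta_s\rangle\Bigr]=\rho\,\E\int_0^tA_{i,s}^{1/2}P_s^{1/2}v_s\,ds=\rho\,\E\int_0^tA_{i,s}^{1/2}H_sv_s\,ds.$$
Every centred square-integrable function of $\zeta$ is of the form $\int_0^J\langle v_s,d\zeta_s\rangle$. It follows that
$$S^{(i)}_t=\rho\int_0^tA_{i,s}^{1/2}H_s\,d\zeta_s.$$

Since $\sqrt s\geq g(s)$, we have $H_t\succeq\E[g(P_t)\mid\zeta]$. Also, $\E g(P_t)=\theta_iI$ by \eqref{eq:quantile}. Apply Lemma~\ref{lem:noise} with $F=g(P_t)$ and $r=\theta_i/2$. The event $\mathcal B_{i,t}=\{H_t\not\succeq\frac12\theta_iI\}$ then has probability at most
$$ne^{-L^2/16}=n(2n)^{-16}.$$
Outside this event $H_t^2\succeq\frac14\theta_i^2I$, so the rate of $2\theta_iS^{(i)}$ is at least
$$\theta_i^6L^{-2}A_{i,t}=\sigma^2(4\theta_i)^6A_{i,t}.$$

Now perform this construction independently for every $i\geq2$. In the filtration generated by all the processes $\zeta$, put
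$$\widehat X=\sum_{i\geq2}2\theta_iX^{(i)},\qquad
\widehat S=\sum_{i\geq2}2\theta_iS^{(i)},\qquad
R_t=\sigma^2\sum_{i\geq2}\mathbf1_{\mathcal B_{i,t}}(4\theta_i)^6A_{i,t}.$$
The weights $2\theta_i$ sum to $1$, and $\E|S^{(i)}_J|^2\leq\E|S_J|^2$. Hence $\widehat X_t\in K$, the process $\widehat S$ is a continuous square-integrable martingale, and \eqref{eq:smooth-increment} holds. Rates of independent martingales add, which gives $\widehat Q_t+R_t\succeq\sigma^2A_t$. Finally, $\tr A_t\leq5n(4n+1)\leq25n^2$ and $25\sigma^2\leq1$, so $\E\tr R_t\leq n^3(2n)^{-16}\leq n\varepsilon$.
\end{proof}

The last lemma compares a martingale with a Gaussian vector. Comparisons of this kind, going back to Maurey, were combined with stochastic localization by Eldan and Lehec \cite{EL14} and by Bizeul and Klartag \cite[Section~3]{BK25}.

\begin{lemma}
\label{lem:comparison}
Let $(Y_t)_{0\leq t\leq1}$ be a continuous square-integrable martingale with rate $Q_t$. Suppose that $Q_t+R_t\succeq\Sigma_t$ on $[0,1)$, where $R_t\succeq0$ is progressively measurable with $\E\tr R_t\leq\eta^2$, and $\Sigma_t\succ0$ is deterministic, bounded and continuous. Put $\Sigma=\int_0^1\Sigma_t\,dt$. Then every convex $1$-Lipschitz function $\Phi$ satisfies
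$$\E\Phi(Y_1)\geq\E\Phi(Y_0+G_\Sigma)-\eta.$$
\end{lemma}

\begin{proof}
Put $Y'_t=Y_t+\int_0^tR_s^{1/2}dW'_s$, with an independent standard Brownian motion $W'$. Then $Y'$ has rate $Q_t+R_t$, and $\E|Y'_1-Y_1|\leq\eta$. Let $u(t,\cdot)$ be the convolution of $\Phi$ with the centred Gaussian law of covariance $\int_t^1\Sigma_s\,ds$. For $t<1$, this function is convex and $1$-Lipschitz, and $\partial_tu+\frac12\tr(\Sigma_t\nabla^2u)=0$. Thus $u(t,Y'_t)$ has drift
$$\tfrac12\tr\bigl((Q_t+R_t-\Sigma_t)\nabla^2u\bigr)\geq0$$
and a square-integrable martingale part. Letting $t\to1$ gives $\E\Phi(Y'_1)\geq\E u(0,Y_0)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Assume \eqref{eq:normalization}, and take the objects given by Propositions~\ref{prop:martingale} and~\ref{prop:smooth}. Put $E_j=\im N_j$. Then $E_0=\{0\}$, while $E_J=\R^n$ because $\tr(I+N_J)^{-1}\leq k_J<1$.

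Let $\tau=\sigma/\kappa$, fix $y\in\R^n$, and put
$$\gamma=\inf\{\dist(x,K):x\in y+\tau\Lambda\}.$$
Define $\Phi_0(x)=\dist(x,K)$ and, for $0\leq j<J$,
$$\Phi_{j+1}(x)=\inf_{v\in E_{j+1}}\E\Phi_j(x+v+\sigma G_{\bar A_j}).$$
Each $\Phi_j$ is nonnegative, convex, $1$-Lipschitz and invariant under translation by $E_j$.

We claim that $\Phi_j\geq\gamma$ on $y+\tau\Lambda$. For $j=0$ this is the definition of $\gamma$. Since $E_{j+1}=\im\Theta_{k_j}(\bar A_j)$, the inductive step is Lemma~\ref{lem:rounding}, applied to the function $x\mapsto\Phi_j(\tau x)$ and the coset $y/\tau+\Lambda$. In particular, $\Phi_J$ is a constant that is at least $\gamma$.

We now evaluate these functions along $\widehat X$. For $0\leq j<J$,
$$
\begin{aligned}
\E\Phi_j(\widehat X_{t_j})
&\geq\E\Phi_j(\widehat X_{t_{j+1}}+\Delta_j\widehat S)-\sqrt{n\varepsilon}\\
&\geq\E\Phi_j(\widehat X_{t_{j+1}}+\sigma G_{\bar A_j})-2\sqrt{n\varepsilon}\\
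&\geq\E\Phi_{j+1}(\widehat X_{t_{j+1}})-2\sqrt{n\varepsilon}.
\end{aligned}
$$
The first inequality uses \eqref{eq:smooth-increment} and the invariance of $\Phi_j$ under $E_j$. The second uses \eqref{eq:smooth-rate} and Lemma~\ref{lem:comparison}, applied on phase $j$ to the martingale $\widehat X_{t_{j+1}}+\widehat S_t-\widehat S_{t_{j+1}}$. The third follows from the definition of $\Phi_{j+1}$.

Since $\widehat X_{t_0}\in K$, we have $\Phi_0(\widehat X_{t_0})=0$. Summing over $j$ and using $J\leq n$, we obtain
$$\gamma\leq2J\sqrt{n\varepsilon}<\frac1{2n}.$$
Thus $y+\tau\Lambda$ meets $K+\frac1{2n}B\subseteq2K$. As $y$ was arbitrary,
$$\mu(K,\Lambda)\leq\frac2\tau=2^{11}e^{48}\sqrt{\log(2n)}.$$
This proves the inequality with $C=2^{11}e^{48}$. The matching lower bound for $\Csym(n)$ is contained in \eqref{eq:known}, and also in Proposition~\ref{prop:lower}.
\end{proof}

\section{Simplices with a larger ratio}
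\label{sec:simplices}

The simplices of \cite{LWX26} can be described by placing a copy of $\Z$ at each internal node of a binary tree. We keep this idea, but use a tree with four branches and a three-dimensional lattice at each node. Put $\varphi=(1+\sqrt5)/2$, so that $2+\varphi=\sqrt5\,\varphi$.

\subsection{A three-dimensional lattice}

Let
$$v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).$$
A uniformly chosen $v_i$ has mean zero and covariance $I$. Put
$$\mathcal L=\{(2a,2b,2\varphi c):a,b,c\in\Z,\ a+b+c\text{ even}\},\qquad w=(1,1,\varphi).$$

\begin{lemma}
\label{lem:three}
Every $x\in w+\mathcal L$ satisfies $\max_i\langle v_i,x\rangle\geq2+\varphi$. Every point of $\R^3$ lies within Euclidean distance $\sqrt5$ of $\mathcal L$.
\end{lemma}

\begin{proof}
A point of $w+\mathcal L$ has the form $x=(a,b,\varphi c)$ with $a,b,c$ odd and $a+b+c\equiv3\pmod4$. We have
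$$\max_i\langle v_i,x\rangle=\max\{\varphi c+|a+b|,\,-\varphi c+|a-b|\}.$$
If $c=1$, then $a+b\equiv2\pmod4$. If $c=-1$, then $a-b\equiv2\pmod4$. In both cases the maximum is at least $2+\varphi$. If $|c|\geq3$, it is at least $3\varphi>2+\varphi$.

Now let $x\in\R^3$ lie between the horizontal planes at heights $2\varphi c$ and $2\varphi(c+1)$, where $c\in\Z$. The lattice points in these planes project onto the two checkerboard classes of $2\Z^2$. Let $d_1,d_2$ be the distances from $(x_1,x_2)$ to these classes. To estimate $d_1^2+d_2^2$, we may assume by symmetry that $0\leq x_2\leq x_1\leq1$. Comparison with $(0,0)$ and $(2,0)$ gives
$$d_1^2+d_2^2\leq x_1^2+(2-x_1)^2+2x_2^2\leq4-4x_1+4x_1^2\leq4.$$
By concavity, $\sqrt{5-s}\geq\sqrt5-(\sqrt5-1)s/4$ for $0\leq s\leq4$. Hence
$$\sqrt{5-d_1^2}+\sqrt{5-d_2^2}\geq\sqrt5+1=2\varphi.$$
The vertical distances from $x$ to the two planes sum to $2\varphi$. One of them is therefore at most the corresponding $\sqrt{5-d_i^2}$, as required.
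\end{proof}

\subsection{The tree construction}

Let $h\geq1$ and $n=4^h-1$. Write a point of $\R^n$ as a family $x=(x_s)$ of vectors in $\R^3$, indexed by the words $s$ of length $|s|<h$ over $\{1,2,3,4\}$. For $\omega\in\{1,2,3,4\}^h$, put
$$f_x(\omega)=\sum_{j=1}^h\langle v_{\omega_j},x_{\omega_1\ldots\omega_{j-1}}\rangle.$$
When $\omega$ is uniform, the summands are martingale differences. Thus $\E f_x=0$ and $\E f_x^2=\sum_s4^{-|s|}|x_s|^2$. Counting dimensions, we see that $x\mapsto f_x$ is an isomorphism onto the space of functions with mean zero. It follows that
$$T_h=\{x:f_x(\omega)\leq1\text{ for all }\omega\}$$
is an $n$-dimensional simplex. Let $\Lambda_h=\{x:x_s\in\mathcal L\text{ for all }s\}$.

\begin{lemma}
\label{lem:tree}
As $h\to\infty$,
$$\frac{\mu(T_h,\Lambda_h)}{\mu(T_h-T_h,\Lambda_h)}\geq(1-o(1))\,\varphi\sqrt{2\pi h}.$$
\end{lemma}

\begin{proof}
Consider the coset of $\Lambda_h$ on which $x_s\in w+\mathcal L$ for all $s$. For each $x$ in this coset, Lemma~\ref{lem:three} lets us choose $\omega_1,\ldots,\omega_h$ in turn so that every summand of $f_x(\omega)$ is at least $2+\varphi$. Hence
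\begin{equation}
\label{eq:tree-body}
\mu(T_h,\Lambda_h)\geq\sqrt5\,\varphi h.
\end{equation}

If $\E f=0$, the positive and negative parts $f_+,f_-$ have the same mean $q=\frac12\E|f|$, and $f=(q-f_-)-(q-f_+)$. Both terms have mean zero and are at most $q$. Thus $x\in\frac12\E|f_x|\,(T_h-T_h)$. By Lemma~\ref{lem:three}, every coset of $\Lambda_h$ contains a point $x$ with $|x_s|\leq\sqrt5$ for all $s$. We estimate $\E|f_x|$ for such a point by Lindeberg's method.

Let $u(t,r)=\E|r+\sqrt{5t}\,G|$, where $G$ is a standard normal variable. For $t\geq1$, we have $u_t=\frac52u_{rr}\geq0$, and $|u_{rrr}|+|u_{tt}|=O(1/t)$ uniformly in $r$. Given the preceding letters, each summand $\xi$ of $f_x$ has mean zero, variance at most $5$ and absolute value at most $\sqrt{15}$. Taylor's formula gives
$$\E u(t,r+\xi)\leq u(t,r)+\tfrac52u_{rr}(t,r)+O(1/t)\leq u(t+1,r)+O(1/t).$$
Removing the summands one at a time, starting with the last, we obtain
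$$\E|f_x|\leq\E u(1,f_x)\leq u(h+1,0)+O(\log(2h))=(1+o(1))\sqrt{10h/\pi},$$
uniformly in $x$. Therefore $\mu(T_h-T_h,\Lambda_h)\leq(1+o(1))\sqrt{5h/(2\pi)}$. Together with \eqref{eq:tree-body}, this proves the lemma.
\end{proof}

\section{Other dimensions and a question}
\label{sec:discussion}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The function $\Csym$ is nondecreasing, as one sees by taking products with large cubes \cite[Section~4]{LWX26}. Given $n\geq3$, let $h$ be the largest integer with $4^h-1\leq n$. Then $h\sim(\log n)/(2\log2)$ as $n\to\infty$, and Lemma~\ref{lem:tree} gives
$$\Csym(n)\geq\Csym(4^h-1)\geq(1-o(1))\,\varphi\sqrt{\frac{\pi\log n}{\log2}}.$$
This is the required estimate.
\end{proof}

Theorem~\ref{thm:main} settles the order of $\Csym(n)$, but not its leading constant. We have not tried to optimize $C$, and we have no reason to think that the lattice $\mathcal L$ is the best choice in Section~\ref{sec:simplices}.

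\begin{question}
Does $\Csym(n)/\sqrt{\log n}$ converge as $n\to\infty$? If so, what is its limit, and is it approached by simplices?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK25}
P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, preprint, 2025, arXiv:2510.20511.

\bibitem{Dad19}
D.~Dadush, \emph{On approximating the covering radius and finding dense lattice subspaces}, in Proceedings of the 51st Annual ACM SIGACT Symposium on Theory of Computing, ACM, New York, 2019, pp.~1021--1026.

\bibitem{Eld13}
R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{EL14}
R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math., vol.~2116, Springer, 2014, pp.~107--122, arXiv:1306.3696.

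\bibitem{Gra84}
D.~R.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{Har04}
G.~Harg\'e, \emph{A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces}, Probab. Theory Related Fields \textbf{130} (2004), 415--440.

\bibitem{KL88}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem{LRR26}
B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and lattices}, preprint, 2026, arXiv:2610.29238.

\bibitem{LWX26}
Y.~Lian, J.~Wang and F.~Xue, \emph{Difference bodies and lattice covering radii}, preprint, 2026, arXiv:2611.36671.

\bibitem{Mar76}
R.~A.~Maronna, \emph{Robust $M$-estimators of multivariate location and scatter}, Ann. Statist. \textbf{4} (1976), 51--67.

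\bibitem{RR23}
V.~Reis and T.~Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, in 2023 IEEE 64th Annual Symposium on Foundations of Computer Science, IEEE, 2023, pp.~974--988.

\bibitem{RY99}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third edition, Springer, Berlin, 1999.

\bibitem{Stu76}
U.~Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. (Basel) \textbf{27} (1976), 604--610.

\bibitem{Tro11}
J.~A.~Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\end{thebibliography}
\end{document}
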